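\documentclass[envcountsame,envcountsect]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lift}[1]{\widehat{#1}}

\begin{document}

\title{Exact Convex Data-flow Analysis:\\ Undecidable with Three Counters,\\ $\Pi^1_1$-complete with Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Acceleration computes the least solution of interval constraints exactly, without widening. For the domain of closed convex sets, which underlies polyhedral analysis, Leroux and Sutre computed the least solution of programs with linear guards, translations and two variables. We show that two is the limit. With three variables, neither the emptiness nor the non-emptiness of the least solution at a program point is semi-decidable. With four variables, non-emptiness is $\Pi^1_1$-complete, so exact convex analysis lies beyond the whole arithmetical hierarchy. Both results hold when the only assignments are increments and decrements. We also determine which sets occur in least solutions: they are exactly the closed convex sets for which the collection of rational open balls meeting the set is~$\Pi^1_1$.
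\end{abstract}

\section{Introduction}

A data-flow analysis turns a program into a system of monotonic constraints over a lattice of properties. The least solution of this system, or minimum fix-point (MFP) solution, is the best inductive invariant that the lattice can express. Numerical lattices have infinite ascending chains, so analyzers usually settle for a larger solution found by widening~\cite{CC77}. When a proof then fails, one does not know whether the lattice or the widening is to blame.

\smallskip

Leroux and Sutre~\cite{LS07a} proposed to remove this uncertainty by \emph{acceleration}, that is, by solving selected cycles of constraints exactly during the iteration. They obtained a cubic-time solver for a large class of interval constraints, and they named other abstract domains as a next step. The main candidate is the polyhedral domain of Cousot and Halbwachs~\cite{CH78}, completed into the lattice of closed convex sets. In~\cite{LS07b} they studied this lattice for \emph{guarded translation systems}, whose transitions test linear inequalities and add constants to real variables. They proved that with two variables the least solution consists of computable polyhedra with algebraic coefficients.

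\smallskip

This leaves the case of three or more variables. Undecidability of concrete reachability does not answer the question. Two counters already make concrete reachability undecidable, and yet their convex analysis is computable.

\paragraph{Our contribution. }
Consider the problem of deciding whether the least convex solution is non-empty at a given program point, that is, whether the most precise convex analysis reports this point as possibly reachable. We prove that for guarded translation systems this problem is $\Pi^0_2$-hard with three variables (Theorem~\ref{thm:three}) and $\Pi^1_1$-complete with four or more (Theorem~\ref{thm:four}). Unit increments and decrements suffice. If affine assignments are allowed, the problem is $\Pi^1_1$-complete with three variables.

\smallskip

So the theorem of~\cite{LS07b} cannot be extended by a single variable, whatever acceleration technique is used. Moreover, concrete reachability is semi-decidable for these programs, so the abstraction is far harder than the problem that it approximates. In particular, some programs with four variables are proved safe by a convex invariant, but not by any polyhedral, semi-algebraic or even hyperarithmetical one (Corollary~\ref{cor:hyp}).

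\smallskip

We then describe the least solutions in arbitrary dimension. A closed convex set occurs in the least solution of some guarded translation system if and only if the rational open balls that meet it form a $\Pi^1_1$ set (Theorem~\ref{thm:char}).

\smallskip

The proofs rest on three ideas. We place configurations on a paraboloid, and we show that the spurious points created by convex hulls keep a fixed margin from every unreachable configuration. We then obtain divisibility tests in the plane by taking midpoints, which costs only one more variable. Finally, we use topological closure followed by a guard to implement a rule with infinitely many premises.

\paragraph{Related work. }
Exact solvers are known for intervals~\cite{SW04,LS07a,GS07a} and for polyhedra with a fixed template~\cite{GS07b}; see~\cite{MS26} for a recent account of strategy iteration. They are also known for affine and polynomial equalities in affine programs without guards~\cite{Kar76,HOPW23}. Acceleration for polyhedra was developed in~\cite{GH06,LS07b}, and least solutions of other systems of inequalities over convex sets are studied in~\cite{BKMN26}.

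On the negative side, convex hulls commute with affine maps, so undecidability for affine programs of some large fixed dimension follows easily from results on probabilistic automata~\cite{BC03}. That argument gives neither the threshold of three variables nor any hardness beyond the halting problem. Monniaux~\cite{Mon19} asked whether the existence of a \emph{polyhedral} invariant proving safety is decidable, and showed that it is not when a quadratic guard is allowed. The semilinear version is undecidable as well~\cite{FLOOPW19}. These existence problems are semi-decidable and differ from ours. The idea of keeping configurations on a parabola so that they survive convex hulls comes from~\cite{Mon19}, and the correspondence between balls and half-spaces that we use is classical~\cite{ES86}. The multiplicative coding of counters is due to Minsky~\cite{Min67} and Conway~\cite{Con72}. Limit steps are known to raise the degree of undecidability of hybrid systems~\cite{AM98,Bou99}.

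\paragraph{Outline. }
Section~2 defines convex constraint systems and gives two tools. Section~3 treats three variables and section~4 treats four. Section~5 characterizes the sets that occur in least solutions, and section~6 lists open questions. Three routine proofs are sketched in the text and given in full in the appendix.

\section{Convex Data-flow Analysis}

\subsection{Convex sets and degrees of undecidability}

We write $|x|$ for the Euclidean norm, $\dist(x,C)$ for the distance from $x$ to a set $C$ (with $\dist(x,\emptyset)=+\infty$), and $e_i$ for the $i$-th unit vector. The closure and the convex hull of $C$ are $\cl C$ and $\conv C$. A \emph{polyhedron} is defined by finitely many non-strict linear inequalities. All polyhedra and affine maps in constraints have rational coefficients. The closed convex subsets of $\R^n$ form a complete lattice under inclusion, in which the join is the closed convex hull of the union.

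\medskip

We use standard facts of computability theory~\cite{Rog67,Sac90}. A set $P$ of finite objects is $\Pi^1_1$ if $u\in P$ can be written as $\forall U\subseteq\Nat\;\varphi(u,U)$ with $\varphi$ arithmetical. A \emph{tree} is a prefix-closed set of finite sequences over $\Nat$. By Kleene's normal form, $P$ is $\Pi^1_1$ if and only if there is a uniformly decidable family of trees $T_u$ such that $u\in P$ exactly when $T_u$ has no infinite branch. The complement of a $\Pi^1_1$-complete set is not $\Pi^1_1$, so such a set is not arithmetical. A $\Pi^0_2$-hard set is not semi-decidable, and neither is its complement. Hardness always refers to many-one reductions.

\subsection{Constraint systems and least solutions}

A \emph{translation system} of dimension $n$ is a finite set of constraints of the forms
$$X\sqsupseteq P \qquad\qquad X\sqsupseteq (Y\cap G)+v$$
where $P,G\subseteq\R^n$ are polyhedra and $v\in\Q^n$. The \emph{unknowns} $X,Y,\dots$ stand for program points, and the $n$ coordinates stand for program variables. These are the guarded translation systems of~\cite{LS07b}, written as constraints. A \emph{counter system} is a translation system in which each $v$ is $0$ or $\pm e_i$.

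A \emph{solution} $\rho$ maps each unknown to a closed convex set so that all constraints hold when $\sqsupseteq$ is read as $\supseteq$. Any intersection of solutions is a solution. Hence there is a \emph{least solution}, written $\Lambda$. It is the MFP solution in the sense of~\cite{LS07a}. The \emph{non-emptiness problem} asks, given a system and an unknown $X$, whether $\Lambda(X)\neq\emptyset$.

\medskip

Our constructions are easier to read in a richer language. An \emph{affine system} has constraints of the forms
$$X\sqsupseteq P \qquad\qquad X\sqsupseteq f(Y\cap G) \qquad\qquad X\sqsupseteq \tfrac12(Y+Z)$$
where $f$ is an affine map and $\frac12(Y+Z)=\{\frac12(y+z) \mid y\in Y,\ z\in Z\}$. The last form is a \emph{midpoint constraint}. Affine systems without midpoint constraints correspond to programs with linear guards and affine assignments.

The unknowns of an affine system may have different dimensions. The dimension of the system is the largest one, and the other unknowns can be padded with zero coordinates. Nested affine maps and midpoints abbreviate several constraints with fresh unknowns. We often extend a system by constraints whose left-hand sides are new unknowns. This does not change $\Lambda$ on the old unknowns.

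\begin{example}
Consider the constraints $X\sqsupseteq\{1\}$, $X\sqsupseteq \frac12X$ and $F\sqsupseteq X\cap\{0\}$ in dimension one. Kleene iteration gives $X$ the values $[2^{-k},1]$ and leaves $F$ empty at every finite stage. But $\Lambda(X)=[0,1]$, so $\Lambda(F)=\{0\}$. The guard detects that the loop has been taken arbitrarily often.
\end{example}

\begin{proposition}\label{prop:upper}
The following relations between a translation system, an unknown $X$, a rational point $x$ and a rational number $t$ are $\Pi^1_1$: $\Lambda(X)\neq\emptyset$, $x\in\Lambda(X)$, and $\dist(x,\Lambda(X))<t$.
\end{proposition}
\begin{proof}
\emph{(Sketch, see Appendix~\ref{app:upper}).} A closed set is coded by a set of rational open boxes whose union is its complement. Being a solution is an arithmetical property of the codes. Each relation holds for $\Lambda$ if and only if it holds for all solutions. \qed
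\end{proof}

\subsection{From affine maps to increments}

One extra variable is enough to replace affine maps and midpoints by increments and decrements.

\begin{lemma}\label{lem:sim}
From an affine system of dimension $n$ with least solution $\Lambda$, one can compute a counter system of dimension $n+1$ whose least solution maps every original unknown $X$ to $\Lambda(X)\times\{0\}$.
\end{lemma}
\begin{proof}
\emph{(Sketch, see Appendix~\ref{app:sim}).} Two self-loops that increment and decrement a variable make the convex analysis forget its value. An equality guard then gives it a new value. With a scratch variable, this performs any affine assignment. To obtain $\frac12(Y+Z)$, we join $Y+e_{n+1}$ and $Z-e_{n+1}$ and test that the scratch variable is zero. \qed
\end{proof}

\subsection{Lifting and margins}

The \emph{lift} of a point $c\in\R^k$ is $\lift c=(c,|c|^2)\in\R^{k+1}$. For $(x,y)\in\R^k\times\R$, let
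$$D_c(x,y)\;=\;y-2\langle c,x\rangle+|c|^2\;=\;(y-|x|^2)+|x-c|^2 .$$
The function $D_c$ is affine, and $D_c(\lift x)=|x-c|^2$. So on a convex combination of lifted points, $D_c$ is the mean squared distance of these points from $c$.

A \emph{similarity} of \emph{ratio} $\lambda>0$ is a map $f(x)=\lambda x+b$. Its lift is the affine map $\lift f(x,y)=(\lambda x+b,\ \lambda^2y+2\lambda\langle b,x\rangle+|b|^2)$. This map multiplies $y-|x|^2$ by $\lambda^2$. Therefore, for all $c$,
\begin{equation}\label{eq:lift}
\lift f(\lift c)=\lift{f(c)} \qquad\text{and}\qquad D_{f(c)}\circ\lift f=\lambda^2D_c .
\end{equation}
We write $\tau_b$ for the similarity $x\mapsto x+b$ and $\sigma_\lambda$ for $x\mapsto\lambda x$.

A \emph{margin} is any function $\mu:\R^k\to[0,+\infty)$. It defines the closed convex set
$$\K(\mu)=\{p\in\R^{k+1} \mid D_c(p)\geq\mu(c)\text{ for all }c\in\R^k\}.$$
If $\mu(c)>0$, then $\K(\mu)$ does not meet the half-space $\{D_c\leq0\}$, which contains $\lift c$. The next lemma shows how to build solutions from margins.

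\begin{lemma}\label{lem:margin}
Let $\mu,\mu'$ be margins, let $G\subseteq\R^k$ be non-empty, and let $f$ be a similarity of ratio $\lambda$.
\begin{enumerate}
\item[$i)$] If $\mu(c)\leq|x-c|^2$ for all $c$, then $\lift x\in\K(\mu)$.
\item[$ii)$] If $\mu'(f(c))\leq\lambda^2\max(\mu(c),\dist(c,G)^2)$ for all $c$, then $\lift f$ maps the set $\K(\mu)\cap(G\times\R)$ into $\K(\mu')$.
\item[$iii)$] $\frac12(\K(\mu)+\K(\mu'))\subseteq\K(\frac12(\mu+\mu'))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item $i)$ follows from $D_c(\lift x)=|x-c|^2$, and $iii)$ holds because $D_c$ is affine. For $ii)$, let $p=(x,y)\in\K(\mu)$ with $x\in G$. Since $y-|x|^2=D_x(p)\geq0$, we have $D_c(p)\geq|x-c|^2\geq\dist(c,G)^2$. We also have $D_c(p)\geq\mu(c)$. By~\eqref{eq:lift}, $D_{f(c)}(\lift f(p))\geq\mu'(f(c))$, and $f$ is onto. \qed
\end{proof}

\section{Three-dimensional Constraints}

By Lemma~\ref{lem:sim}, we may work with affine systems in the plane. A parabola has room for a single register, so both counters of a machine must be coded in one integer. Linear guards cannot test divisibility, and we use midpoints instead.

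\subsection{Simulating a counter machine}

Fix a deterministic two-counter machine, started in state $q_0$ with both counters at zero. An instruction at state $q$ has one of two forms. Either it increments a counter and goes to $q'$. Or it goes to $q'$ if the counter is zero, and otherwise decrements it and goes to $q''$. Deciding whether such a machine visits a given state $q_f$ infinitely often is $\Pi^0_2$-hard, since it can enumerate any recursively enumerable set~\cite{Min67} and visit $q_f$ once for each new element.

We code the counter values $(a,b)$ at time $t$ by the integer $2^a3^b7^t$. Each instruction becomes one or two \emph{moves} $(q,S,\lambda,q')$, which mean that an integer of $S$ at state $q$ is multiplied by $\lambda$ and passed to $q'$. Let $p\in\{2,3\}$ be the prime of the counter concerned. An increment gives the move $(q,\Z,7p,q')$. A test gives the moves $(q,\Z\setminus p\Z,7,q')$ and $(q,p\Z,7/p,q'')$. Every move satisfies
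$$\emptyset\neq S=S+6\subseteq\Z, \qquad \lambda S\subseteq\Z, \qquad \lambda\geq2 .$$
Let $R_q$ be the set of codes reached at state $q$. These are the least sets such that $1\in R_{q_0}$ and $\lambda(R_q\cap S)\subseteq R_{q'}$ for every move. The machine visits $q_f$ infinitely often if and only if $R_{q_f}$ is infinite.

\medskip

We introduce an unknown $U_S$ for each set $S$ that occurs in a move and an unknown $X_q$ for each state, with the following constraints:
\begin{align*}
&U_S\sqsupseteq\{\lift s\}\ \text{ for } s\in S\cap[0,5], && U_S\sqsupseteq\lift{\tau_6}(U_S), \qquad U_S\sqsupseteq\lift{\tau_{-6}}(U_S),\\
&X_{q_0}\sqsupseteq\{\lift 1\}, && X_{q'}\sqsupseteq\lift{\sigma_\lambda}\big(\tfrac12(X_q+U_S)\big)\ \text{ for each move } (q,S,\lambda,q').
\end{align*}
A midpoint of two lifted points lies on the parabola only if they are equal, so the last constraint tests membership in $S$. Each such test may halve the margin of a spurious point. The factor $7$ in the moves makes up for this loss.

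Let $\mu_q(c)=\frac12$ if $c\in\Z\setminus R_q$, and let $\mu_q(c)=0$ for all other $c\in\R$.

\begin{lemma}\label{lem:machine}
For every state $q$, we have $\{\lift r \mid r\in R_q\}\subseteq\Lambda(X_q)\subseteq\K(\mu_q)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:lift}, $\Lambda(U_S)$ contains $\lift s$ for all $s\in S$. Since $\frac12(\lift r+\lift r)=\lift r$, the first inclusion follows by induction on the run.

For the second inclusion, we check that $U_S=\K(\dist(\cdot,S)^2)$ and $X_q=\K(\mu_q)$ define a solution. The constraints on $U_S$ hold by Lemma~\ref{lem:margin}, because $S+6=S$. The constraint $X_{q_0}\sqsupseteq\{\lift1\}$ holds because every integer outside $R_{q_0}$ is at distance at least $1$ from $1$. For a move $(q,S,\lambda,q')$, Lemma~\ref{lem:margin} reduces the claim to
$$\tfrac12\lambda^2\big(\mu_q(c)+\dist(c,S)^2\big)\;\geq\;\tfrac12 \qquad\text{whenever }\lambda c\in\Z\setminus R_{q'} .$$
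If $c\in S$, then $c$ is an integer outside $R_q$, and the left-hand side is $\lambda^2/4\geq1$. If $c\notin S$, then $\lambda c$ is an integer outside $\lambda S\subseteq\Z$, so $\lambda\dist(c,S)\geq1$. \qed
\end{proof}

\subsection{Detecting infinitely many visits}

We now raise each point $\lift r$ by an amount that tends to zero as $r$ grows, and then slide all points back to the origin. We add the constraints
\begin{align*}
&N\sqsupseteq\{\lift 1\}, && N\sqsupseteq\lift{\tau_1}(N),\\
&Y\sqsupseteq\{(0,1)\}, && Y\sqsupseteq\tfrac12\big(\lift{\tau_1}(Y)+N\big),\\
&Z\sqsupseteq\tfrac12(X_{q_f}+Y), && Z\sqsupseteq\lift{\tau_{-1}}(Z), \qquad F\sqsupseteq Z\cap\{y\leq0\}.
\end{align*}

\begin{lemma}\label{lem:inf}
$\Lambda(F)\neq\emptyset$ if and only if $R_{q_f}$ is infinite.
\end{lemma}
\begin{proof}
The set $\Lambda(N)$ contains $\lift r$ for all integers $r\geq1$. By induction, $\Lambda(Y)$ contains $(r,r^2+2^{-r})$ for all integers $r\geq0$. For $r\in R_{q_f}$, the set $\Lambda(Z)$ thus contains $(r,r^2+2^{-r-1})$, and hence $(0,2^{-r-1})$. If $R_{q_f}$ is infinite, then $(0,0)\in\Lambda(Z)$ because $\Lambda(Z)$ is closed. So $\Lambda(F)\neq\emptyset$.

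Now assume that $R_{q_f}\subseteq[1,m]$ for some integer $m\geq1$. By Lemma~\ref{lem:margin}, the set $\K(\dist(\cdot,\{1,2,\dots\})^2)$ satisfies the constraints on $N$. Let $\nu(c)=\min(1,2^{-c})$ for $c\in\Z$, and let $\nu(c)=0$ elsewhere. Then $\K(\nu)$ satisfies the constraints on $Y$. Indeed, $D_c(0,1)=1+c^2\geq\nu(c)$, and for every integer $c$,
$$\nu(c)\;\leq\;\tfrac12\big(\nu(c-1)+\dist(c,\{1,2,\dots\})^2\big),$$
as one checks separately for $c\leq0$ and $c\geq1$.

For every integer $c$ we have $\frac12(\mu_{q_f}(c)+\nu(c))\geq2^{-m-1}$. Let $\xi$ be the margin equal to $2^{-m-1}$ on $\Z$ and to $0$ elsewhere. It is invariant under $\tau_{-1}$, so $\K(\xi)$ satisfies the constraints on $Z$. On $\K(\xi)$ we have $y=D_0(x,y)>0$. Hence $\Lambda(F)=\emptyset$. \qed
\end{proof}

The system above has dimension two. With Lemma~\ref{lem:sim}, we obtain our first theorem.

\begin{theorem}\label{thm:three}
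The non-emptiness problem for counter systems of dimension three is $\Pi^0_2$-hard. In particular, neither this problem nor its complement is semi-decidable.
\end{theorem}

\begin{remark}
Undecidability does not depend on topological closure. Replace the first constraint on $Z$ by $Z\sqsupseteq X_{q_f}$. If $q_f$ is never visited, then $\Lambda(Z)\subseteq\K(\mu_{q_f})$ and $\Lambda(F)=\emptyset$. Otherwise $(0,0)$ enters $F$ after finitely many steps, and this remains true in the counter system built in Appendix~\ref{app:sim}. So with three variables it is undecidable whether plain Kleene iteration on polyhedra ever reaches a given program point.
\end{remark}

\section{Four-dimensional Constraints}

In this section we work with affine systems of dimension three, without midpoint constraints. We code languages by planar convex sets. We first obtain all recursively enumerable languages, and then close them under an infinitary rule.

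\subsection{Recursively enumerable languages}

The \emph{key} $\kappa(w)$ of a word $w\in\{0,1,2\}^*$ is the number with decimal expansion $0.w3$. Its \emph{weight} is $m(w)=100^{-|w|-2}$, where $|w|$ is the length of $w$. For a letter $d$ we have
$$\kappa(\varepsilon)=\tfrac3{10}, \qquad \kappa(dw)=\tfrac1{10}(d+\kappa(w)), \qquad m(dw)=\tfrac1{100}\,m(w).$$
Distinct words have distinct keys, and all keys lie in $(0,\frac3{10}]$.

For a language $L\subseteq\{0,1,2\}^*$, let $\mu_L$ be the margin on $\R$ that maps $\kappa(w)$ to $m(w)$ for each $w\notin L$ and is zero elsewhere. A two-dimensional unknown $A$ \emph{represents} $L$ if
$$\{\lift{\kappa(w)} \mid w\in L\}\;\subseteq\;\Lambda(A)\;\subseteq\;\K(\mu_L).$$
In that case, $w\in L$ if and only if $\Lambda(A)$ meets the half-plane $\{D_{\kappa(w)}\leq0\}$.

\begin{lemma}\label{lem:re}
Every recursively enumerable language is represented by an unknown in an affine system of dimension three without midpoint constraints.
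\end{lemma}
\begin{proof}
\emph{(Sketch, see Appendix~\ref{app:re}).} We simulate a two-counter machine that writes the words of the language from right to left. If the counters are $a$ and $b$ and the output so far is $w$, we use the lift of the point $(a,b+\kappa(w))$. Every instruction is a guarded similarity of the plane. The margin $m(w)$ at unreachable points is preserved by Lemma~\ref{lem:margin}. \qed
\end{proof}

\subsection{A rule with infinitely many premises}

Given a language $L$, let $L^\infty$ be the least language that contains $L$ and is closed under the following rule:
\begin{center}
if $0^n1w\in L^\infty$ for infinitely many $n$, then $w\in L^\infty$.
\end{center}
Assume that $A_0$ represents $L$. We add a two-dimensional unknown $A$ and a three-dimensional unknown $B$, with coordinates $(x,y)$ and $(z,x,y)$, and the constraints
$$A\sqsupseteq A_0, \qquad B\sqsupseteq\{1\}\times A, \qquad B\sqsupseteq g(B), \qquad A\sqsupseteq h(B\cap\{z=0\}).$$
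Here $g(z,x,y)=(z/2,\,10x,\,100y)$ and $h(z,x,y)=\lift{\tau_{-1}}(x,y)$. The map $g$ shifts the digits of a key to the left and records the number of shifts in $z$.

\begin{lemma}\label{lem:rule}
The unknown $A$ represents $L^\infty$.
\end{lemma}
\begin{proof}
Note first that for every word $w$ and every $n\geq0$,
\begin{equation}\label{eq:child}
10^{n+1}\kappa(0^n1w)=1+\kappa(w) \qquad\text{and}\qquad 100^{n+1}m(0^n1w)=m(w).
\end{equation}
Let $L'$ be the set of words $w$ such that $\lift{\kappa(w)}\in\Lambda(A)$. It contains $L$. Fix a word $w$ and let $c=1+\kappa(w)$. If $0^n1w\in L'$, then applying $g$ exactly $n+1$ times shows that $(2^{-n-1},\lift c)\in\Lambda(B)$. If this holds for infinitely many $n$, then $(0,\lift c)\in\Lambda(B)$, and so $w\in L'$. Hence $L'$ is closed under the rule, and $L^\infty\subseteq L'$.

For the other inclusion, let $\mu=\mu_{L^\infty}$ and consider the values
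$$A=\K(\mu), \qquad B_j=g^j(\{1\}\times\K(\mu)), \qquad B=\cl\conv\bigcup_{j\geq0}B_j .$$
The first constraint holds because $\mu\leq\mu_L$. The second and third hold by construction. For the fourth, we must prove that $D_c(x,y)\geq\mu(c-1)$ for all $(0,x,y)\in B$ and all $c\in\R$.

By~\eqref{eq:lift}, every point $(z,x,y)\in B_j$ satisfies
$$z=2^{-j} \qquad\text{and}\qquad D_c(x,y)\;\geq\;100^j\mu(10^{-j}c)\;\geq\;0 .$$
So $D_c\geq0$ on $B$, and only the case $c=1+\kappa(w)$ with $w\notin L^\infty$ remains. Since $L^\infty$ is closed under the rule, there is $n_0$ such that $0^n1w\notin L^\infty$ for all $n\geq n_0$. We claim that the linear inequality
$$D_c(x,y)+2^{n_0}m(w)\,z\;\geq\;m(w)$$
holds on every $B_j$. If $j\leq n_0$, the second term is at least $m(w)$. If $j>n_0$, then~\eqref{eq:child} with $n=j-1$ shows that the first term is at least $m(w)$. The inequality therefore holds on $B$. At $z=0$ it gives $D_c(x,y)\geq m(w)=\mu(c-1)$. \qed
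\end{proof}

\subsection{Well-founded trees}

The rule above is enough to express that a tree has no infinite branch.

\begin{proposition}\label{prop:pi11}
Let $P\subseteq\{0,1\}^*$ be $\Pi^1_1$. There is an affine system of dimension three without midpoint constraints, with an unknown $A$, such that for all $u\in\{0,1\}^*$:
\begin{enumerate}
\item[$i)$] $D_{\kappa(2u)}\geq0$ on $\Lambda(A)$;
\item[$ii)$] if $u\in P$, then $\lift{\kappa(2u)}\in\Lambda(A)$;
\item[$iii)$] if $u\notin P$, then $D_{\kappa(2u)}\geq m(2u)$ on $\Lambda(A)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(T_u)$ be a uniformly decidable family of trees such that $u\in P$ exactly when $T_u$ has no infinite branch. Let $T'_u$ be the set of finite sequences that are componentwise greater than or equal to some sequence of $T_u$ of the same length. The sets $T'_u$ are again uniformly decidable trees. If $T'_u$ has an infinite branch, then the sequences of $T_u$ lying below it form an infinite, finitely branching tree. By K\"onig's lemma, $T_u$ then has an infinite branch too.

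For a sequence $s=(n_1,\dots,n_k)$, let $w(s,u)=0^{n_k}1\cdots0^{n_1}1\,2u$. This word determines $s$ and $u$. The language $L=\{w(s,u) \mid s\notin T'_u\}$ is decidable. By Lemmas~\ref{lem:re} and~\ref{lem:rule}, it suffices to prove that $2u\in L^\infty$ if and only if $u\in P$.

Assume that $2u\notin L^\infty$. For every word $w\notin L^\infty$ there is $n$ such that $0^n1w\notin L^\infty$. Starting from $2u$, we obtain an infinite sequence all of whose prefixes $s$ satisfy $w(s,u)\notin L$. This is an infinite branch of $T'_u$, so $u\notin P$.

Conversely, assume that $T_u$ has an infinite branch $(b_1,b_2,\dots)$. Let $W$ be the set of words $w((n_1,\dots,n_k),u)$ with $k\geq0$ and $n_i\geq b_i$ for all $i\leq k$. Then $W\cap L=\emptyset$. Moreover, if $w\in W$, then $0^n1w\in W$ for all but finitely many $n$. So the complement of $W$ contains $L$ and is closed under the rule. Since $2u\in W$, we get $2u\notin L^\infty$. \qed
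\end{proof}

Take a $\Pi^1_1$-complete set $P$. Given $u$, add to this system the constraint $F\sqsupseteq A\cap\{D_{\kappa(2u)}\leq0\}$. Then $\Lambda(F)\neq\emptyset$ if and only if $u\in P$. Lemma~\ref{lem:sim} transfers this reduction to counter systems of dimension four, and padding transfers it to higher dimensions. Proposition~\ref{prop:upper} gives the upper bound, also for affine systems by Lemma~\ref{lem:sim}. This proves our main theorem.

\begin{theorem}\label{thm:four}
The non-emptiness problem is $\Pi^1_1$-complete for counter systems and for translation systems in every dimension $n\geq4$. It is $\Pi^1_1$-complete for affine systems without midpoint constraints in every dimension $n\geq3$.
\end{theorem}

\begin{remark}
Only the last guard depends on $u$. There is a single counter system of dimension four, with an unknown $A$, such that the set of rational points of $\Lambda(A)$ is $\Pi^1_1$-complete.
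\end{remark}

A solution $\rho$ with $\rho(F)=\emptyset$ is an inductive invariant proving that $F$ is unreachable. Such invariants cannot always be described effectively.

\begin{corollary}\label{cor:hyp}
There is a counter system of dimension four, with an unknown $F$, such that $\Lambda(F)=\emptyset$ but no solution $\rho$ with $\rho(F)=\emptyset$ has hyperarithmetical codes. In particular, no such solution is polyhedral or semi-algebraic.
\end{corollary}
\begin{proof}
Being a solution with $\rho(F)=\emptyset$ is an arithmetical property of the codes (Appendix~\ref{app:upper}). By a theorem of Kleene (see~\cite{Sac90}), the existence of a hyperarithmetical set with a given arithmetical property is $\Pi^1_1$. If every instance with $\Lambda(F)=\emptyset$ had a hyperarithmetical witness, then emptiness would be $\Pi^1_1$. This contradicts Theorem~\ref{thm:four}. Finally, if a semi-algebraic witness exists, then by Tarski's transfer principle there is one with algebraic coefficients, and it has decidable codes. \qed
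\end{proof}

\section{Definable Convex Sets}

A closed convex set $C\subseteq\R^d$ is \emph{definable} if some translation system, of some dimension $n\geq d$, has an unknown $X$ with $\Lambda(X)=C\times\{0\}^{n-d}$. We show that Proposition~\ref{prop:upper} is the only restriction on definable sets. The first step decodes keys into points. A point is \emph{dyadic} if its coordinates belong to $\Z[\frac12]$.

\begin{lemma}\label{lem:decode}
Let $k\geq1$, and let $S$ be a $\Pi^1_1$ set of dyadic points of $[0,1)^k$. There is an affine system of dimension $k+2$ with an unknown $O$ such that $\Lambda(O)=\cl\conv S$.
\end{lemma}
\begin{proof}
We may assume that $S\neq\emptyset$. For $b\in\{0,1\}$, let
$$\varphi_b(v_1,\dots,v_k)=\big(\tfrac12(v_k+b),\,v_1,\dots,v_{k-1}\big).$$
For binary words, let $\pi_\varepsilon$ be the identity and let $\pi_{bu}=\pi_u\circ\varphi_b$. A block of $k$ letters prefixes one arbitrary binary digit to each coordinate. So the points $\pi_u(0)$ are exactly the dyadic points of $[0,1)^k$. The set $P=\{u \mid \pi_u(0)\in S\}$ is $\Pi^1_1$. Let $A$ be given by Proposition~\ref{prop:pi11} for this set.

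For a letter $d$, let $f_d(x)=10x-d$, so that $f_d(\kappa(dw))=\kappa(w)$. We add an unknown $E$ with coordinates $(p,v)\in\R^2\times\R^k$, an unknown $O$, and the constraints
\begin{gather*}
E\sqsupseteq\lift{f_2}(A)\times\{0\}, \qquad\quad E\sqsupseteq(\lift{f_b}\times\varphi_b)(E)\quad\text{for } b\in\{0,1\},\\
O\sqsupseteq\mathrm{pr}\big(E\cap\{D_{\kappa(\varepsilon)}(p)\leq0\}\big),
\end{gather*}
where $\mathrm{pr}(p,v)=v$. If $u\in P$, then $\Lambda(E)$ contains $(\lift{\kappa(u)},0)$. Following the letters of $u$, it also contains $(\lift{\kappa(\varepsilon)},\pi_u(0))$. Hence $\cl\conv S\subseteq\Lambda(O)$.

For the converse, let $\delta(v)=\dist(v,\cl\conv S)$. This function is convex and continuous, and it is at most $k$ on the unit cube. The set
$$\Omega=\Big\{(p,v) \;\Big|\; \delta(\pi_u(v))\leq k\,\frac{D_{\kappa(u)}(p)}{m(u)}\ \text{ for all } u\in\{0,1\}^*\Big\}$$
is closed and convex. By~\eqref{eq:lift}, we have $D_{\kappa(u)}(\lift{f_d}(p))/m(u)=D_{\kappa(du)}(p)/m(du)$. Since $\pi_u\circ\varphi_b=\pi_{bu}$, it follows that $\lift{f_b}\times\varphi_b$ maps $\Omega$ into itself.

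Next, let $p\in\Lambda(A)$. The point $(\lift{f_2}(p),0)$ lies in $\Omega$ if, for all $u$,
$$\delta(\pi_u(0))\;\leq\;k\,D_{\kappa(2u)}(p)/m(2u).$$
If $u\in P$, the left-hand side is zero and the right-hand side is nonnegative. If $u\notin P$, the right-hand side is at least $k$. So $\Lambda(E)\subseteq\Omega$. Taking $u=\varepsilon$ in the definition of $\Omega$, every point that passes the guard satisfies $\delta(v)=0$. Hence $\Lambda(O)\subseteq\cl\conv S$. \qed
\end{proof}

\begin{theorem}\label{thm:char}
A closed convex set $C\subseteq\R^d$ is definable if and only if the set $\{(x,t)\in\Q^d\times\Q \mid \dist(x,C)<t\}$ is $\Pi^1_1$. In that case, $C$ is definable by a counter system of dimension $d+5$.
\end{theorem}
\begin{proof}
The condition is necessary by Proposition~\ref{prop:upper}. Assume that it holds. Let $S$ be the set of points of $(-1,1)^{d+2}$ of the form $2^{-j}(x,t,1)$, where $j\in\Nat$, the point $(x,t)$ is dyadic, and $\dist(x,C)<t$. This set is $\Pi^1_1$. We apply Lemma~\ref{lem:decode} after the change of coordinates $v_i\mapsto(v_i+1)/2$, and then undo this change. We obtain an affine system of dimension $d+4$ with $\Lambda(O)=\cl\conv S$. We add the constraints
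$$V\sqsupseteq O, \qquad V\sqsupseteq 2V, \qquad X\sqsupseteq\mathrm{pr}\big(V\cap(\R^d\times\{(0,1)\})\big),$$
where $\mathrm{pr}$ now keeps the first $d$ coordinates.

The set $\Lambda(V)$ contains $(x,t,1)$ for every dyadic $(x,t)$ with $\dist(x,C)<t$. As it is closed, it contains $C\times\{(0,1)\}$. On the other hand, $\Lambda(V)$ is contained in the closure of the convex set $\{\lambda(x,t,1) \mid \lambda>0,\ \dist(x,C)\leq t\}$, because this closure contains $S$ and is stable under doubling. If a point $(x,0,1)$ lies in this closure, then $\dist(x,C)=0$. So $\Lambda(X)=C$, and Lemma~\ref{lem:sim} concludes. \qed
\end{proof}

\begin{remark}
In dimension two, least solutions are polyhedra with algebraic coefficients~\cite{LS07b}. In higher dimensions they include the Euclidean ball, the epigraph of the exponential function, and the singleton $\{r\}$ for every hyperarithmetical real number~$r$.
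\end{remark}

\section{Conclusion and Future Work}

Together with~\cite{LS07b}, our results give the exact number of variables up to which convex data-flow analysis of guarded translation systems can be done without loss. The least solution is computable for two variables and not for three. From four variables on, its non-emptiness problem is $\Pi^1_1$-complete. An exact analyzer must therefore restrict the programs or the domain, as template methods do.

\medskip

Two cases remain open here. For translation systems of dimension three, we only place the problem between $\Pi^0_2$ and $\Pi^1_1$. For programs with two variables, linear guards and affine assignments, we do not know whether it is decidable, since our planar construction uses midpoints.

\appendix

\section{Proof of Proposition~\ref{prop:upper}}\label{app:upper}

A set $U$ of rational open boxes \emph{codes} the closed set $C_U=\R^n\setminus\bigcup U$. Every closed set has a code. Let $Q$ be a bounded rational polyhedron. By compactness, $Q$ misses $C_U$ if and only if finitely many boxes of $U$ cover $Q$. Whether given boxes cover $Q$ is decidable. So ``$Q$ meets $C_U$'' is arithmetical in $U$.

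Below, $Q$ and $Q'$ range over closed rational boxes, possibly degenerate. Let $C$ and $C'$ be closed sets. The following equivalences are obtained by shrinking boxes around a point.
\begin{itemize}
\item $C$ is closed under midpoints, and hence convex, if and only if $\frac12(Q+Q')$ meets $C$ whenever $Q$ and $Q'$ do.
\item $P\subseteq C$ if and only if every $Q$ that meets $P$ meets $C$.
\item $(C'\cap G)+v\subseteq C$ if and only if $Q$ meets $C$ whenever $(Q-v)\cap G$ meets $C'$.
\end{itemize}
So it is arithmetical in a tuple of codes that they describe a solution.

The properties $C\neq\emptyset$, $x\in C$ and $\dist(x,C)<t$ are arithmetical too. They say respectively that $C$ is met by some $Q$, by the box $\{x\}$, and by some $Q$ contained in the open ball of center $x$ and radius $t$. Each of them is preserved when $C$ grows. As $\Lambda$ is the least solution, each of them holds for $\Lambda(X)$ if and only if it holds for $\rho(X)$ for all tuples of codes that describe a solution $\rho$. This is a $\Pi^1_1$ condition. \qed

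\section{Proof of Lemma~\ref{lem:sim}}\label{app:sim}

After padding, all unknowns have dimension $n$. We identify $\R^n$ with the hyperplane $x_{n+1}=0$ of $\R^{n+1}$. Constraints $X\sqsupseteq P$ are kept. Every other constraint is replaced by a gadget with fresh unknowns.

\medskip

\emph{Assignments.} Let $\ell$ be an affine function on $\R^{n+1}$ that does not depend on $x_i$, and let $\pi$ be the assignment $x_i:=\ell(x)$. It is the projection along $e_i$ onto the hyperplane $H=\{x_i=\ell(x)\}$. Consider the constraints
$$W\sqsupseteq Y, \qquad W\sqsupseteq W+e_i, \qquad W\sqsupseteq W-e_i, \qquad Y'\sqsupseteq W\cap H .$$
Fix a closed convex value for $Y$. Any admissible $W$ contains $Y+\Z e_i$, and hence $Y+\R e_i$ by convexity. So the least value of $W$ is $\cl(Y+\R e_i)=\cl\pi(Y)+\R e_i$, and the least value of $Y'$ is $\cl\pi(Y)$.

An arbitrary affine assignment $x_i:=\ell(x_1,\dots,x_n)$ on $\R^n$ is the composition of the three projections $x_{n+1}:=\ell(x_1,\dots,x_n)$, then $x_i:=x_{n+1}$, then $x_{n+1}:=0$. By Gaussian elimination, every rational affine map $f:\R^n\to\R^n$ is a composition of such assignments. For affine maps $\pi$ and $\pi'$ we have $\cl\pi'(\cl\pi(Y))=\cl\pi'(\pi(Y))$. So the guard $G$, followed by a chain of the above gadgets, has least output $\cl f(Y\cap G)$.

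\medskip

\emph{Midpoints.} Consider the constraints
$$W\sqsupseteq Y+e_{n+1}, \qquad W\sqsupseteq Z-e_{n+1}, \qquad X\sqsupseteq W\cap\{x_{n+1}=0\}.$$
Fix closed convex values $Y,Z\subseteq\R^n$, and let $C=\conv((Y+e_{n+1})\cup(Z-e_{n+1}))$. The least value of $W$ is $\cl C$. If $Y$ or $Z$ is empty, then $\cl C$ misses $\R^n$, and $\frac12(Y+Z)$ is empty too. Otherwise $C$ has points on both sides of the hyperplane $\R^n$, so this hyperplane meets the relative interior of $C$. In that case intersection commutes with closure~\cite[Corollary~6.5.1]{Roc70}, and
$$(\cl C)\cap\R^n\;=\;\cl(C\cap\R^n)\;=\;\cl\tfrac12(Y+Z).$$

\emph{Conclusion.} Every solution of the affine system extends to a solution of the counter system, by giving the fresh unknowns their least values. Conversely, let $\rho$ be a solution of the counter system. Since the gadgets are monotonic, $X\mapsto\rho(X)\cap\R^n$ is a solution of the affine system. So the two least solutions agree on the original unknowns. \qed

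\section{Proof of Lemma~\ref{lem:re}}\label{app:re}

Let $L$ be recursively enumerable. There is a nondeterministic counter machine with an output tape whose accepting runs write exactly the words of $L$, from right to left. By Minsky's coding~\cite{Min67}, we may assume that it has two counters, that the second counter is zero whenever a letter is written, and that both counters are zero in the initial configuration and at the accepting state $q_f$.

Before each writing instruction, we insert the usual routine that multiplies the first counter by $10$ and leaves the second at zero. We then let the writing instruction divide the first counter by $10$. This does not change the words that are written.

Call a point of $\R^2$ \emph{legal} if it has the form $(a,b+\kappa(w))$ with $a,b\in\Z$. The point determines $a$, $b$ and $w$. We use it to code the counter values $(a,b)$ together with the output $w$. Each instruction from $q$ to $q'$ is given a guard $G$ and a similarity $f$:
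$$\begin{array}{l@{\qquad}l@{\qquad}l}
\text{increment counter } i & G=\R^2 & f(x)=x+e_i\\
\text{decrement counter } i & G=\{x_i\geq1\} & f(x)=x-e_i\\
\text{test counter } i \text{ for zero} & G=\{x_i\leq\frac12\} & f(x)=x\\
\text{write the letter } d & G=\{0\leq x_2\leq\frac12\} & f(x)=\frac1{10}(x+de_2)
\end{array}$$
Let $R_q$ be the set of codes of the configurations reachable at state $q$. These are the least sets such that $c_0=(0,\kappa(\varepsilon))\in R_{q_0}$ and $f(R_q\cap G)\subseteq R_{q'}$ for each instruction. In particular, $R_{q_f}=\{(0,\kappa(w)) \mid w\in L\}$. Our system has the constraints
$$X_{q_0}\sqsupseteq\{\lift{c_0}\}, \qquad\quad X_{q'}\sqsupseteq\lift f\big(X_q\cap(G\times\R)\big)\quad\text{for each instruction.}$$
By~\eqref{eq:lift}, $\Lambda(X_q)$ contains the lift of every point of $R_q$.

\medskip

Let $\mu_q(c)=m(w)$ if $c=(a,b+\kappa(w))$ is legal and not in $R_q$, and let $\mu_q(c)=0$ otherwise. All weights are at most $10^{-4}$. We show that $X_q=\K(\mu_q)$ defines a solution.

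The key of a non-empty word is at most $0.23$. So every legal point other than $c_0$ is at distance at least $0.07$ from $c_0$, and $\lift{c_0}\in\K(\mu_{q_0})$ by Lemma~\ref{lem:margin}.

Now consider an instruction from $q$ to $q'$ whose similarity has ratio $\lambda$. Let $c$ be such that $f(c)=(a,b+\kappa(w'))$ is legal and not in $R_{q'}$. By Lemma~\ref{lem:margin}, it suffices to prove that
$$m(w')\;\leq\;\lambda^2\max\big(\mu_q(c),\dist(c,G)^2\big).$$

For the first three kinds of instruction, $\lambda=1$ and $c$ is legal with the same word $w'$. If $c\in G$, then $c\notin R_q$, so $\mu_q(c)=m(w')$. If $c\notin G$, then $\dist(c,G)\geq\frac12$, because each coordinate of $c$ is an integer plus a number in $[0,\frac3{10}]$.

For an instruction that writes $d$, we have $\lambda=\frac1{10}$. Write $10\kappa(w')=d'+\theta$, where $d'\in\{0,1,2,3\}$ is the first decimal digit of $\kappa(w')$ and $\theta\in[0,\frac3{10}]$. Then $c=(10a,\,j+\theta)$ with $j=10b+d'-d$.
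\begin{itemize}
\item If $j\neq0$, then $\dist(c,G)\geq\frac12$, and $\lambda^2\dist(c,G)^2\geq\frac1{400}\geq m(w')$.
\item If $j=0$, then $b=0$ and $d'=d$. So $w'=dw$ for a word $w$, and $c=(10a,\kappa(w))$ is a legal point of $G$. Hence $c\notin R_q$, and $\lambda^2\mu_q(c)=m(w)/100=m(w')$.
\end{itemize}
Therefore $\Lambda(X_q)\subseteq\K(\mu_q)$ for every state $q$.

\medskip

Finally, add the constraint $A_0\sqsupseteq\mathrm{pr}(X_{q_f}\cap\{x_1=0\})$, where $\mathrm{pr}(x_1,x_2,y)=(x_2,y)$. We have $D_{(0,c)}(0,x_2,y)=D_c(x_2,y)$ and $\mu_{q_f}(0,c)\geq\mu_L(c)$ for all $c\in\R$. So $\Lambda(A_0)\subseteq\K(\mu_L)$. Moreover, $\Lambda(A_0)$ contains $\lift{\kappa(w)}$ for all $w\in L$. Hence $A_0$ represents~$L$. \qed

\end{document}
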